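# Radial parts on spherical varieties and quantized Coulomb branches

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected complex reductive group and $X$ a smooth affine spherical $G$-variety. Thus
$$\mathbb C[X]=\bigoplus_{\lambda\in\Lambda_+}M_\lambda ,\tag{1.1}$$
where $M_\lambda$ is simple with highest weight $\lambda$. Let $\mathcal D$ be the algebra of differential operators on $X$, let $V$ be the complex span of $\Lambda_+$, and put $\mathcal P=\mathbb C[V]$. Knop [Kn3] identified $\mathcal D^G$ with the invariants $\mathcal P^W$ of a reflection group. Here $h\in\mathcal P^W$ acts on $M_\lambda$ by the scalar $h(\rho+\lambda)$.

This commutative algebra is a small part of a noncommutative one. Every tensor $\sum P_i\otimes Q_i\in(\mathcal D\otimes\mathcal D)^G$ defines an endomorphism
$$h\longmapsto\sum_i P_i\,h\,Q_i\tag{1.2}$$
of $\mathcal P^W$. These endomorphisms form an algebra $\mathcal E$, the algebra of *radial parts*. For $X=G/H$ it is isomorphic to the image of $\mathcal D(G/H)^H$ acting on the spherical functions $\mathbb C[G/H]^H$. For a multiplicity free space $X=U$ it is isomorphic to the image of $\mathcal D(U\oplus U^*)^G$ acting on $\mathbb C[U\oplus U^*]^G$.

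In the second situation Knop [Kn6] studied a subalgebra $\mathcal B\subseteq\mathcal E$, generated by $\mathcal P^W$ and two difference operators $L$ and $L^-$. He asked whether it exhausts the radial parts.

We determine $\mathcal E$ in the following two cases.

- **(L)** $X$ is any multiplicity free space.
- **(H)** $X=G/H$ is homogeneous, $\mathbb C[X]$ is factorial, and no root of $X$ is twice a pseudoroot.

The roots $\Delta$, the pseudoroots $\Phi$ and their multiplicities $k_\omega$ are defined in sections 2 and 3. Factoriality is only a normalization (see the remark ending section 8). The last condition in (H) is a real restriction: it excludes, for instance, the Cayley plane and the quaternionic projective spaces of dimension at least two.

Let $T_\xi$ be the shift $h(z)\mapsto h(z-\xi)$. We define an algebra $\mathcal C$ of $W$-invariant difference operators $\sum c_\xi(z)T_\xi$ by two conditions. The operators must preserve $\mathcal P^W$, and they must restrict to each of the cones $\pm(\rho+\Lambda_+)$.

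**Theorem A.** *In cases (L) and (H) we have $\mathcal E=\mathcal C$. This algebra is free over $\mathcal P^W$ with an explicit basis. The leading coefficients at a dominant weight $\lambda$ are exactly the elements of*
$$\mathcal P^{W_\lambda}\cdot\frac{\prod_{\omega\in\Phi}\prod_{0\le j<\omega(\lambda)}(\omega-k_\omega-j)}{\prod_{\alpha\in\Delta}\prod_{0\le j<\alpha(\lambda)}(\alpha-j)} .\tag{1.3}$$

Let $G^\vee$ be the reductive group with roots $\Delta$ and cocharacter lattice $\mathbb Z\Lambda_+$. Suppose that each $W$-orbit in $\Phi$ is the set of nonzero weights of a simple $G^\vee$-module, and let $N$ be the sum of these modules. Then $\mathcal E$ is the *quantized Coulomb branch* of $(G^\vee,N)$ in the sense of Braverman, Finkelberg and Nakajima [BFN] (Corollary 4.3). This applies to every multiplicity free space. It also applies to the Gross–Prasad spaces $(Spin_{n+1}\times Spin_n)/Spin_n$, where $N$ is the tensor product of the two standard representations.

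**Theorem B.** *For every multiplicity free space, $\mathcal B=\mathcal E$. Thus Knop's question has a positive answer.*

The inclusion $\mathcal E\subseteq\mathcal C$ and the structure of $\mathcal C$ are elementary (sections 2–4). In sections 5 and 6 we prove $\mathcal B=\mathcal C$, using the classification of multiplicity free spaces. This gives both theorems in case (L).

Case (H) is treated in sections 7 and 8, without any classification. A Borel subgroup has finitely many orbits on $X$, and we show that this forces a certain $\mathcal D$-module to be filtered by generalized Verma modules. This filtration allows us to lift all the coefficients (1.3) to differential operators.

The model for Theorem A is the theorem of Wallach [Wa] and Levasseur–Stafford [LS] that Harish-Chandra's map $\mathcal D(\mathfrak g)^G\to\mathcal D(\mathfrak t)^W$ is onto. Following Etingof–Ginzburg [EG], it was extended to many polar representations, with a spherical Cherednik algebra as target. The most general result we know is in [BLNS]. It covers infinitesimal symmetric spaces, and hence computes $\mathcal E$ for the multiplicity free spaces of Hermitian type. These works rely on a Cartan subspace. Our varieties have none in general, and we work in the spectral variable instead.

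Cherednik algebras occur as Coulomb branches in [KN]. Relations between Hamiltonian reductions and Coulomb branches are expected from relative Langlands duality [BSV]; see [DG] for general linear groups. The operators of section 4 are taken from Webster [Web], and the method of section 5 was suggested by Weekes [Wee]. Descriptions of such algebras by conditions on coefficients appear in [GKV], [Cr] and [Kl]. Proposition 8.2 plays the role of Kostant's theorem on the cyclicity of the spherical vector [Ko].

The last section works out two examples of rank one.

## 2. Radial parts as difference operators

From now on $X$ is of type (L) or (H). Our use of highest weights differs from [Kn6] by $-w_0$, which does not affect the combinatorics.

Let $\Gamma^\vee=\mathbb Z\Lambda_+$ and let $\Gamma$ be the dual lattice. The orders of vanishing along the Borel-stable prime divisors of $X$ form a set $\Sigma\subset\Gamma$. By factoriality, $\Sigma$ is part of a basis, and
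$$\Lambda_+=\{\lambda\in\Gamma^\vee\mid\omega(\lambda)\ge0\text{ for all }\omega\in\Sigma\}.$$

Let $\beta$ be the sum of the positive roots of $G$ which are not orthogonal to $V$. Let $\chi$ be the sum of the weights of $U^*$ in case (L), and $0$ in case (H). Put $\rho=\frac12(\beta+\chi)$. The numbers $2\omega(\rho)$, $\omega\in\Sigma$, are the coefficients of Brion's anticanonical divisor [Br]. In particular, they are positive integers.

By [Kn4] there is a reduced root system $\Delta\subset\Gamma$, with Weyl group $W$ and coroots in $\Gamma^\vee$, such that
$$M_\nu\subseteq M_\lambda M_\mu\ \Longrightarrow\ \lambda+\mu-\nu\text{ is a sum of positive coroots.}\tag{2.1}$$
The elements of $\Lambda_+$ are dominant, so every positive root is a sum of elements of $\Sigma$. We write $\Gamma_0$ for the coroot lattice and put
$$\Pi(\lambda)=(\lambda+\Gamma_0)\cap\operatorname{conv}(W\lambda).$$
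Lengths refer to an invariant scalar product on the weights of $G$.

The *pseudoroots* are the elements of $\Phi=\pm W\Sigma$. In case (L) we recover the data of [Kn6, §3], except that we have made $\Phi$ symmetric; there all roots and coroots are primitive. Pseudoroots are always primitive. Hence, in both cases, a pseudoroot which is proportional to a root is itself a root.

Let $P\mapsto{}^tP$ be transposition with respect to the constant density in case (L), and the invariant density in case (H).

**2.1. Lemma.** *In the coordinate $z=\rho+\lambda$ the group $W$ acts linearly, and ${}^th(z)=h(-z)$.*

*Proof:* Case (L) is [Kn6, Theorems 2.1, 2.2]. In case (H), the action of $W$ on $\lambda$ is induced by the dot action of the Weyl group of $G$ [Kn3]. Let $\pi:V\to V/W$ be the quotient map, let $t$ be the automorphism of $V/W$ given by transposition, and put $\iota(\lambda)=-\lambda-2\rho$.

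The maps $t\pi$ and $\pi\iota$ induce the same map on the center of $U(\mathfrak g)$. Hence $t\pi=\pi n\iota$, where $n$ is induced by the Weyl group of $G$. Transposition acts on symbols by $(-1)^{\deg}$, so $n$ has the same linear part as an element of $W$. Thus $n\in W$. Now $\iota$ normalizes $W$, and it centralizes $W$ since its linear part is $-1$. Its unique fixed point $-\rho$ is therefore fixed by $W$. ∎

**2.2. Proposition.** *The algebra $\mathcal E$ is isomorphic to the algebra of radial parts described in the introduction. In case (L) this isomorphism carries $\mathcal B$ to the algebra $\overline{\mathcal B}$ of [Kn6, §8], and*
$$L(h)=\sum x_i\,h\,\partial_i,\qquad L^-(h)=-\sum\partial_i\,h\,x_i.\tag{2.2}$$

*Proof:* In case (L), normal ordering identifies $\mathcal D$ with $\mathbb C[U\oplus U^*]$. The left and right multiplications by $x_i$ and $\partial_i$ become $x_i$, $y_i+\partial/\partial x_i$, $x_i+\partial/\partial y_i$ and $y_i$. These generate $\mathcal D(U\oplus U^*)$.

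Normal ordering sends each Capelli operator to its symbol, so on invariants it is the map $\psi$ of [Kn6, §8]. That map turns $L$ into multiplication by $\sum x_iy_i$. This gives the first formula, and Lemma 2.1 gives the second.

In case (H), identify $\mathbb C[X]^H=\mathbb C[X\times X]^G$ with the $G$-endomorphisms of $\mathbb C[X]$ of finite rank. Then $\sum P_i\otimes{}^tQ_i$ acts by (1.2). Both these endomorphisms and $\mathcal D^G$ are dense in $\operatorname{End}_G\mathbb C[X]$, so the two actions have the same kernel. ∎

**Definition:** Let $\mathcal C$ be the span of the $W$-invariant operators $R=\sum c_\xi(z)T_\xi$ with rational coefficients whose shifts $\xi$ lie in a single coset $\tau+\Gamma_0\subseteq\Gamma^\vee$ and which satisfy:

- **(C1)** $R(\mathcal P^W)\subseteq\mathcal P$.
- **(C2)** For either sign and every $z\in\pm(\rho+\Lambda_+)$, the functional $h\mapsto R(h)(z)$ on $\mathcal P^W$ is a finite linear combination of evaluations at points of $\pm(\rho+\Lambda_+)\cap(z-\tau+\Gamma_0)$.

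This is an algebra, and it is stable under the substitution $z\mapsto-z$.

**2.3. Proposition.** $\mathcal E\subseteq\mathcal C$.

*Proof:* By (2.1), both $\mathbb C[X]$ and $\mathcal D$ are graded by $\Gamma^\vee/\Gamma_0$. So let $R$ be given by (1.2) with all $Q_i$ of degree $-\tau$. Let $\mathrm{pr}_\mu$ be the projection onto $M_\mu$. Then $\sum P_i\,\mathrm{pr}_{\lambda-\xi}Q_i$ acts on $M_\lambda$ by a scalar $c_\xi(\rho+\lambda)$, and
$$R(h)(\rho+\lambda)=\sum_\xi c_\xi(\rho+\lambda)\,h(\rho+\lambda-\xi).$$
Here $\xi$ runs through a finite subset of $\tau+\Gamma_0$ which is independent of $\lambda$.

Choose invariants $h_j$ with $\det\big(h_j(z-\xi)\big)\ne0$. By Cramer's rule the $c_\xi$ agree with rational functions away from a hypersurface. Their uniqueness implies $W$-invariance. The formula gives (C2) for the plus sign. The minus sign follows by transposition. ∎

## 3. Leading coefficients

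In each $\pm W$-orbit of $\Phi$ choose an element of $\Sigma$. For $\omega$ in that orbit let $k_\omega$ be the value of the chosen element at $\rho$. The choice is immaterial, by [Kn5] in case (L) and by Proposition 3.2 in case (H).

Let $[x\downarrow n]=x(x-1)\cdots(x-n+1)$ for $n>0$, and $[x\downarrow n]=1$ otherwise. Following [Kn5], put
$$g_\lambda=\prod_{\omega\in\Phi}[\omega-k_\omega\downarrow\omega(\lambda)],\qquad f_\lambda=\frac{g_\lambda}{\prod_{\alpha\in\Delta}[\alpha\downarrow\alpha(\lambda)]}.\tag{3.1}$$

Let $Z\subset V$ be an irreducible hypersurface. We call distinct $\lambda,\xi\in\Gamma^\vee$ *partners along $Z$* if $z-\lambda$ and $z-\xi$ are $W$-conjugate for all $z\in Z$. The conjugating element is then a reflection $s_\alpha$, and
$$Z=\{\alpha=n\},\quad \xi=\lambda+(n-\alpha(\lambda))\alpha^\vee,\quad |\xi|^2-|\lambda|^2=n(n-\alpha(\lambda))\,|\alpha^\vee|^2.\tag{3.2}$$
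Here $n$ is rational, and it is an integer if $\xi\in\lambda+\Gamma_0$.

For suitable $h\in\mathcal P^W$, the order of $h(z-\lambda)-h(z-\xi)$ along $Z$ is one for partners and zero otherwise. Replacing an operator $R$ by $Rh-h(z-\xi)R$ removes the shift $\xi$ and multiplies $c_\lambda$ by this polynomial. We call this *cutting off* $\xi$. It preserves (C1) and (C2).

**3.1. Lemma.** *If $\lambda$ is a shift of maximal length in $R\in\mathcal C$, then $c_\lambda\in\mathcal P^{W_\lambda}f_\lambda$.*

*Proof:* We may assume that the shifts lie in one coset. It suffices to show that $c_\lambda/f_\lambda$ is regular along each $Z$.

Cut off all shifts except $\lambda$ and apply the result to $1$. By (3.2), the poles of $c_\lambda$ are simple and lie among the hyperplanes $\alpha=n$ with $n\in\mathbb Z$ and $0\le n<\alpha(\lambda)$. These are the factors of the denominator in (3.1).

It remains to consider $Z=\{\omega=k_\omega+j\}$ with $0\le j<\omega(\lambda)$. Applying $\pm W$, we may assume $\omega\in\Sigma$ and $k_\omega=\omega(\rho)$. The points $z\in Z\cap(\rho+\Lambda_+)$ at which the other elements of $\Sigma$ are large are Zariski dense in $Z$. They satisfy $z-\lambda\notin\rho+\Lambda_+$.

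Suppose that $Z$ does not occur in the denominator. Then $z-\lambda$ is dominant, except possibly when $\omega$ is a root and $k_\omega\notin\mathbb Z$. In that exceptional situation its dominant conjugate is $s_\omega(z-\lambda)$, which is not in $z-\lambda+\Gamma_0$. Either way, $z-\lambda$ is not conjugate to a point allowed by (C2). After cutting off the other shifts we find that $c_\lambda$ vanishes on $Z$.

Suppose that $Z$ does occur in the denominator. Cut off all shifts except $\lambda$ and its partner. If $c_\lambda$ had a pole, then $R(h)(z)$ would involve a first derivative of $h$ at the regular point $z-\lambda$. This contradicts (C2). ∎

**3.2. Proposition.** *Assume (H). For $\mu\in\pm\Lambda_+$ there is an operator $S_\mu\in\mathcal E$, given by functions $P_i$ and $Q_i$, which has shifts in $\Pi(\mu)$ and coefficient $c_\mu=f_\mu$. Every pseudoroot has constant sign on $\Lambda_+$, and $k_\omega=\omega(\rho)$ for all $\omega\in\Sigma$.*

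*Proof:* By transposition we may assume $\mu\in\Lambda_+$. Let $P_i$ be an orthonormal basis of $M_\mu$ on a compact form of $X$, and let $Q_i=\overline{P_i}$. By (2.1) and $W$-invariance, the shifts lie in $\Pi(\mu)$. The numbers $c_\xi(\rho+\lambda)$ are nonnegative with constant sum, and $c_\mu\neq0$. Hence $\deg c_\mu\le0$.

Let $\Phi^+$ be the set of pseudoroots which are positive on a fixed general element of $\Lambda_+$. Put $\kappa=\sum\Phi^+-\sum\Delta^+$. Lemma 3.1 gives
$$0\ge\deg c_\mu\ge\deg f_\mu=\sum_{\Phi^+}|\omega(\mu)|-\sum_{\Delta^+}\alpha(\mu)\ge\kappa(\mu).\tag{3.3}$$

We claim that $\kappa(\alpha^\vee)\ge0$ for each simple root $\alpha$. We have $\kappa(\alpha^\vee)+2=\sum\omega(\alpha^\vee)$, where the sum runs over those $\omega\in\Phi^+$ with $s_\alpha\omega\notin\Phi^+$. Each term is positive.

Write $\alpha$ as a sum of elements of $\Sigma$ and pick a summand $\omega$ with $\omega(\alpha^\vee)>0$. Then $-s_\alpha\omega=\omega(\alpha^\vee)\alpha-\omega$ is again a sum of elements of $\Sigma$. So both $\omega$ and $-s_\alpha\omega$ contribute. The total is at least $2$ unless they coincide and $\omega(\alpha^\vee)=1$. That would mean $\alpha=2\omega$, which is excluded.

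Let $M_{\mu^*}$ be dual to $M_\mu$. Then $1\in M_\mu M_{\mu^*}$, so $\kappa(\mu+\mu^*)\ge0$ by (2.1). Hence equality holds throughout (3.3). This proves the assertion on signs. It also shows that $c_\mu/f_\mu$ is constant for every choice made in defining $k_\omega$, which gives the remaining assertions. ∎

## 4. A basis of $\mathcal C$

Let $q,q'\in V_{\mathbb R}$ be general points. Walk along the segment from $q$ to $q'$ and record a factor at each of the following events, where $j\in\mathbb Z$.

- If $\omega\in\Phi$ increases through $j+\frac12$, record $\omega-k_\omega-j$.
- If $\alpha\in\Delta$ increases through $j$, record $\frac1{\alpha-j}(1-s_{\alpha,j})$, where $s_{\alpha,j}$ is the reflection in $\{\alpha=j\}$.

The product of these factors, from left to right, is an operator $Y(q,q')$ on $\mathcal P$.

For a parabolic subgroup $W'\subseteq W$ let $\partial_{W'}(h)=\sum_{w\in W'}w(h/\prod\alpha)$, the product running over the positive roots of $W'$. The pairing $\partial_{W'}(hh')$ on $\mathcal P$ is perfect over $\mathcal P^{W'}$.

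For an operator $Y$ on $\mathcal P$, let $[Y]$ be the span of the endomorphisms $\partial_W\,hYh'$ of $\mathcal P^W$, with $h,h'\in\mathcal P$. Inserting dual bases shows that
$$[Y_1Y_2]\subseteq[Y_1][Y_2].\tag{4.1}$$
Let $\mathcal C_\tau$ be the space of elements of $\mathcal C$ with shifts in $\Pi(\tau)$.

**4.1. Lemma.** *If $q$ is close to $0$ and $q'$ is close to $\tau\in\Gamma^\vee$, then $[Y(q,q')T_\tau]\subseteq\mathcal C_\tau$.*

*Proof:* The shifts are the points $s_1\cdots s_l(\tau)$, where $s_1,\dots,s_l$ is a subsequence of the recorded reflections. The point $s_1\cdots s_l(q')$ is the end of the path obtained by folding the segment at these hyperplanes. It therefore lies in $q+\operatorname{conv}W(q'-q)$. So the shifts lie in $\Pi(\tau)$. Condition (C1) is clear.

The substitution $z\mapsto-z$ turns $Y(q,q')$ into $Y(-q,-q')$. Hence it suffices to check (C2) at a point $z_0\in\rho+\Lambda_+$. Put
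$$\Omega=\{v\in V_{\mathbb R}\mid\omega(v)>k_\omega-\tfrac12\text{ for }\omega\in\Sigma\},\qquad S(p)=\bigcup_{w\in W}w(z_0+\Gamma_0)\cap(p+w\Omega).$$
No root vanishes on $\Omega$, because $k_\omega\ge\frac12$. In particular, $\partial_W(\cdot)(z_0)$ is a combination of evaluations at points of $S(q)$.

Now move $p$ from $q$ to $q'$, composing this functional with each factor in turn. We claim that it remains a combination of evaluations at points $z\in S(p)$.

A point $z$ can leave $S(p)$ only when some $\omega(z-p)$ decreases through $k_\omega-\frac12$, where $\omega(z)=k_\omega+j$. The factor recorded at that moment vanishes at $z$. When $\alpha(p)=j$, the denominator has the nonzero value $\alpha(z-p)$ at $z$. Moreover $s_{\alpha,j}z=p+s_\alpha(z-p)$ lies in $S(p)$. This proves the claim.

Finally, $S(q')-\tau$ consists of conjugates of points allowed by (C2). ∎

**4.2. Theorem.** *For dominant $\lambda$, the map $\mathcal C_\lambda\to\mathcal P^{W_\lambda}f_\lambda$, $R\mapsto c_\lambda$, is onto. Its kernel is the sum of the $\mathcal C_\mu$ with $\mu\in\Pi(\lambda)\setminus W\lambda$. Lifts of $\mathcal P^W$-bases of the spaces $\mathcal P^{W_\lambda}f_\lambda$ form a basis of $\mathcal C$ as a left $\mathcal P^W$-module.*

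*Proof:* Take $q$ in the fundamental alcove $\mathfrak A$, close to $0$. Take $q'$ near $q+(1-\delta)\lambda$, with $|q|\ll\delta\ll1$, and let $\mathfrak A'$ be its alcove. The walls separating these two alcoves are the hyperplanes $\alpha=j$ with $0<j<\alpha(\lambda)$.

These walls separate every alcove at $0$ from every alcove at $\lambda$. So the element of $\Gamma^\vee\rtimes W$ taking $(0,\mathfrak A)$ to $(\lambda,\mathfrak A')$ is the shortest in its double coset. Multiplying it by a nonempty subsequence of the recorded reflections deletes letters from a reduced word. The resulting shift is therefore not in $W\lambda$. It follows that
$$\partial_W\,h\,Y(q,q')T_\lambda\quad\text{has}\quad c_\lambda=\partial_{W_\lambda}(h)\,f_\lambda.\tag{4.2}$$
This proves surjectivity. The rest follows from Lemma 3.1 by induction on the length of the shifts. ∎

In particular, $\mathcal C$ depends only on $(\Gamma^\vee,\Delta,\Phi,k)$.

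**4.3. Corollary.** *Suppose that the $G^\vee$-module $N$ of the introduction exists. Then $\mathcal C$ is the quantized Coulomb branch of $(G^\vee,N)$ at $\hbar=1$, with mass $\frac12-k_\omega$ on the summand containing $\omega$.*

*Proof:* By [BFN, §§5, 6], the quantized Coulomb branch is an algebra of difference operators. It is filtered by the dominant weights $\lambda$, and its spaces of leading coefficients are $\mathcal P^{W_\lambda}f_\lambda$. By Webster's description of its polynomial representation [Web, §3], it contains the operators (4.2). Now apply Theorem 4.2. ∎

In case (L) the module $N$ always exists. Indeed, each orbit of pseudoroots listed in section 6 is minuscule or is a root system of type $A$.

## 5. A criterion for generation

In this section and the next we assume (L). Thus $\mathcal B\subseteq\mathcal E\subseteq\mathcal C$. Let $\ell(\lambda)$ be the degree of $M_\lambda$. We use the following facts from [Kn5]: every pseudoroot has constant sign on $\Lambda_+$, and $\sum\Phi^+-\sum\Delta^+=\ell$. Also, the components of $\Delta$ are of type $A$ or $B_2$.

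Call $\lambda$ *reached* if $\mathcal C_\lambda\subseteq\mathcal B$. This property is invariant under $\pm W$. Call $\eta\in\Gamma^\vee$ *small* if all roots and pseudoroots take values in $\{0,\pm1\}$ on it. A *step* is a small weight which is reached.

**5.1. Lemma.** *Let $\lambda$ be dominant, and assume that in each component of $\Delta$ at most one simple root is nonzero on $\lambda$. Then the functions $h(z)$ and $h(z-\lambda)$, $h\in\mathcal P^W$, generate $\mathcal P^{W_\lambda}$.*

*Proof:* We treat each component separately. In type $A$ take $\lambda=me_I$, where $e_I=\sum_{i\in I}e_i$. The power sums yield $\sum_{i\in I}(z_i^l-(z_i-m)^l)$. Hence they yield all symmetric functions of the variables in $I$, and then those of the other variables. In type $B_2$ choose orthogonal coordinates with $\lambda=(m,0)$. Then $z_1^2+z_2^2$ yields $z_1$ and $z_2^2$. ∎

**5.2. Proposition.** *Every small $\eta\in\Lambda_+$ is a step.*

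*Proof:* Let $\mathcal R_d\subset\mathcal C$ consist of the operators whose shifts satisfy $\ell(\xi)=d$ and whose coefficients have degree at most $d$. For dominant $\lambda$ we have $\deg f_\lambda\ge\ell(\lambda)$, with equality exactly when $\lambda\in\Lambda_+$. By Lemma 3.1,
$$\dim\mathcal R_d\le\#\{\lambda\in\Lambda_+\mid\ell(\lambda)=d\}.$$

The right side is the dimension of the space of homogeneous $h\in\mathcal P^W$ of degree $d$ [Kn6, Theorem 3.1]. The coefficients of $L$ have degree one, and taking a commutator lowers the sum of the degrees by one. So $h\mapsto(\operatorname{ad}L)^d(h)$ maps this space to $\mathcal R_d\cap\mathcal B$. The map is injective by [Kn6, (8.14)].

Thus $\mathcal R_d\subseteq\mathcal B$. In particular, $\mathcal B$ contains $r_\eta=\sum_{\xi\in W\eta}f_\xi T_\xi$. By Lemma 5.1, $\mathcal C_\eta=\mathcal P^Wr_\eta\mathcal P^W$. ∎

**Remark:** Let $\Lambda_1$ be the set of shifts of $L$. It follows that $\mathcal B$ is generated by $\mathcal P^W$ and the $r_\eta$ with $\eta\in\pm\Lambda_1$. So the set of reached weights depends only on $(\Gamma^\vee,\Delta,\Phi,k,\pm\Lambda_1)$.

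A step $\eta$ is *admissible* for $\lambda$ if $\lambda-\eta$ is reached and $\alpha(\eta)\alpha(\lambda)\ge0$ for all roots $\alpha$. Directly from (3.1) we get $g_\eta(z)g_{\lambda-\eta}(z-\eta)=\pm\varepsilon_\eta g_\lambda$, where
$$\varepsilon_\eta=\prod_{\omega\in\Phi,\ \omega(\eta)=1,\ \omega(\lambda)\le0}(\omega-k_\omega)(\omega+k_\omega-1).\tag{5.1}$$
Let $\mathfrak e_\lambda\subseteq\mathcal P$ be the smallest ideal which contains $\varepsilon_\eta$ for all admissible $\eta$ and is stable under the operators $\partial_\alpha=\frac1\alpha(1-s_\alpha)$ with $\alpha(\lambda)=0$.

**5.3. Proposition.** *If all elements of $\Pi(\lambda)\setminus W\lambda$ are reached and $\mathfrak e_\lambda=\mathcal P$, then $\lambda$ is reached.*

*Proof:* Let $\lambda$ be dominant and $\eta$ admissible. Conjugating by $W_\lambda$, we may assume that $\eta$ is dominant. It then lies in the closure of $\mathfrak A$.

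Take $q,q'$ as in Theorem 4.2, and take $q''\in\mathfrak A$ close to $\eta$. Then
$$Y(q,q'')Y(q'',q')T_\lambda=\big(Y(q,q'')T_\eta\big)\big(Y(q''-\eta,q'-\eta)T_{\lambda-\eta}\big).$$
By (4.1) and Lemma 4.1, the bracket $[\,\cdot\,]$ of this operator lies in $\mathcal B$.

The broken path still follows a minimal gallery from $\mathfrak A$ to $\mathfrak A'$. The products of subwords do not depend on the choice of reduced word. So, as in (4.2), we obtain elements of $\mathcal B\cap\mathcal C_\lambda$ with leading coefficient $\partial_{W_\lambda}(h\varepsilon_\eta)f_\lambda$, for every $h\in\mathcal P$.

Let $J\subseteq\mathcal P^{W_\lambda}$ be the sum of the ideals $\partial_{W_\lambda}(\mathcal P\varepsilon_\eta)$. Then $J\mathcal P$ contains each $\varepsilon_\eta$ and is stable under the $\partial_\alpha$ in question. Hence $J=\mathcal P^{W_\lambda}$, and Theorem 4.2 finishes the proof. ∎

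## 6. Knop's question

**6.1. Theorem.** *For every multiplicity free space, $\mathcal B=\mathcal E=\mathcal C$.*

*Proof:* The combinatorial data of $U$ are a product of those of indecomposable saturated spaces. Both $\mathcal B$ and $\mathcal C$ decompose accordingly. These spaces are classified in [Kac], [BR] and [Le], and their data are tabulated in [Kn5, §8]. We recall them below in convenient coordinates.

In each case we specify a convex $W$-invariant function $\phi$, or a lexicographically ordered pair of such functions. Suppose that some $\lambda$ is not reached, and choose one with $(\phi(\lambda),|\lambda|)$ minimal. Then $\Pi(\lambda)\setminus W\lambda$ is reached, and so is every weight with smaller $\phi$. Every step $\eta$ used below satisfies $\phi(\lambda-\eta)<\phi(\lambda)$. With one exception, we obtain a contradiction by showing that $\mathfrak e_\lambda$ does not vanish at a given point $z\in V$.

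We use two observations.

**(a)** Put $v=\lambda-\delta\operatorname{Re}z$ with $\delta>0$ small. If $k_\omega=\frac12$ and $\omega(v)\ge0$, then $\omega$ contributes no factor to (5.1) which vanishes at $z$. Indeed, either $\omega(\lambda)>0$ or $\operatorname{Re}\omega(z)\le0$.

**(b)** The polynomials $((\pm x\pm y-1)^2-u^2)^2$, together with their divided differences for the sign changes of $x$ and $y$, have no common zero. Indeed, a common zero has $x=y=0$ and $u^2=1$. There the coefficient of $xy$ is nonzero.

*Case I, the classical case.* Here $\Gamma^\vee=\mathbb Z^n$, $W=S_n$ and $\Phi=\{z_i-z_j,\pm z_i\}$. The monoid $\Lambda_+$ consists of the partitions, so all $e_I$ are steps.

Take $\phi=\sum|z_i|$. We may assume that the largest coordinate of $\lambda$ is positive. If it is attained on the set $I$, then $\varepsilon_{e_I}=1$.

*Cases II and III.* Case II comprises $GL_p\times GL_q$ on $\mathbb C^p\otimes\mathbb C^q\oplus\mathbb C^q$ and $GL_n$ on $\wedge^2\mathbb C^n\oplus\mathbb C^n$. In Case III the last summand is dualized.

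In both cases $\Gamma^\vee=\mathbb Z^n$, and $W$ permutes indices of equal parity. The pseudoroots are the $\pm z_i$ with $n-i$ even and the $z_i-z_j$ with $i-j$ odd. The latter have a common multiplicity $r\in\{\frac12,1\}$. On $\Lambda_+$ we have $z_1\ge z_2\ge z_3\ge\cdots$ in Case II, and $z_2\ge z_1\ge z_4\ge z_3\ge\cdots$ in Case III.

Corresponding spaces have the same $k$ and the same $\pm\Lambda_1$. By the remark in section 5, they have the same steps. These include every $e_i$, and every $e_I$ for which $I$ has equally many odd and even elements.

The argument of Case I reduces us to $\lambda=e_I$. Then each $e_J$ with $\emptyset\ne J\subsetneq I$ is admissible. Its polynomial vanishes at $z$ only if $z_i-z_j\in\{r,1-r\}$ for some $i\in J$ and $j\in I\setminus J$.

If the $z_i$, $i\in I$, are not all equal, let $J$ be a level set of minimal real part. Then $\varepsilon_{e_J}(z)\ne0$.

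If they are all equal, let $J=\{i\}$, where $i$ has the parity which is more frequent in $I$. Say that the two frequencies are $a>b$. As a function of $z_i$, the polynomial $\varepsilon_{e_J}$ vanishes to order at most $b$. It does not involve the other $a-1\ge b$ variables of the same parity. So one of its divided differences is nonzero at $z$.

*Case IV, $Sp_{2p}\times GL_3$ with $p\ge2$.* Write weights as $(b;a)\in\mathbb Z^3\times\mathbb Z^3$ with even coordinate sum, where $b_3=0$ if $p=2$. Put $x_i=a_i-\frac12(a_1+a_2+a_3)$. Let $y_1,\dots,y_4$ be the forms $\frac12(\pm b_1\pm b_2\pm b_3)$ with an even number of minus signs, ordered decreasingly on the dominant chamber.

The roots are the $x_i-x_j$ and the $y_i-y_j$. The pseudoroots are the $\pm(x_i-y_j)$, with $k=\frac12$, and also the $\pm b_j$ if $p\ge3$. The weights $(100;100)$, $(100;111)$ and $(000;110)$ lie in $\Lambda_+$. They give the steps
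$$b=e_1,\ x=(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12)\qquad\text{and}\qquad b=0,\ x=\pm e_i.$$

Take $\phi=(\sum|b_j|,\sum|x_i|)$. If $b(\lambda)=0$, use the step which decreases the largest $|x_i|$. It has $\varepsilon=1$.

Otherwise assume that $v$ is dominant. Use the step with $b=e_1$, so that $y=\frac12(1,1,-1,-1)$, and with $x_i=\frac12$ exactly when $x_i(v)\ge y_2(v)$. Since $b_1(\lambda)>0$, observation (a) gives $\varepsilon(z)\ne0$.

*Case IV, $Sp_4\times GL_q$ with $q\ge4$.* Now $(b;a)\in\mathbb Z^2\times\mathbb Z^4$ has even coordinate sum, and $W=W(B_2)\times S_4$. Put $y_{1,2}=\frac12(b_1\pm b_2)$ and $x_i=a_1+a_{i+1}-\frac12\sum a_j$ for $i=1,2,3$.

The pseudoroots are the $\pm x_i\pm y_j$, with $k=\frac12$, and the $\pm a_i$, with $k=s:=\frac12(q-3)$. Proposition 5.2 gives the steps $(0;\pm e_I)$ for even $|I|$ and $(e_1;\pm e_I)$ for odd $|I|$. Take $\phi=(\max(|x_i|,|y_j|),|\sum a_i|)$.

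If $x(\lambda)=y(\lambda)=0$, use the step $\pm(00;1111)$. Otherwise we may assume, using $\pm W$, that $v$ is dominant and $x_3(v)\ge0$. Both $(10;1,0,0,0)$ and $(10;0,-1,-1,-1)$ have all $x_i=y_j=\frac12$. By (a), the first works if $a_1(\lambda)>0$, and the second works if $a_2(\lambda)<0$.

This leaves $a(\lambda)=(0,0,-c,-c)$ with $c\ge0$. There are four possibilities.

- If $c>0$ and $y(\lambda)=0$, the step $(00;0,0,-1,-1)$ has $\varepsilon=1$.
- If $c>0$ and $y(\lambda)\ne0$, use $(10;0,0,0,-1)$. Then $\varepsilon=1$ if $y_2(\lambda)>0$. Otherwise (b) applies, with $(x,y,u)=(a_3-a_4,\,b_1-b_2,\,a_1-a_2)$.
- If $c=0$ and $y_2(\lambda)>0$, use $(10;1000)$. Then $\varepsilon=(a_1-s)(a_1+s-1)$, whose second divided difference is $1$.
- If $c=0$ and $y_2(\lambda)=0$, then $\lambda$ is a multiple of $\lambda_0=(11;0000)$.

The last possibility is the exception, and we treat it directly. Let $u_{ai}$ be the coordinates on $\mathbb C^4\otimes\mathbb C^q$. Put
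$$E_{ab}=\sum_iu_{ai}\partial_{bi},\qquad F_{ij}=\sum_au_{ai}\partial_{aj},\qquad P_{ai}=\sum_bu_{bi}E_{ab}.$$
The invariant $h_0=\sum E_{ab}E_{ba}$ satisfies $[h_0,u_{ai}]=2P_{ai}+4u_{ai}$. By (2.2), the operator $L'=\frac12[h_0,L]-2L$ of $\mathcal B$ is $h\mapsto\sum P_{ai}h\partial_{ai}$.

We have $[\partial_{cj},P_{ai}]=\delta_{ij}E_{ac}+\delta_{ac}F_{ij}$, and $F_{ij}$ commutes with $\mathcal D^G$. Hence $[L',L^-]$ differs by a multiplication operator from
$$K:h\longmapsto\sum E_{ab}\,h\,E_{ba}.$$

So $K\in\mathcal B$. Since $\mathfrak{sp}_4$ commutes with $h$, the nonzero shifts of $K$ are weights of $\mathfrak{sl}_4/\mathfrak{sp}_4$. Thus they lie in $W\lambda_0$. They do occur. Indeed, $E_{ba}$ is adjoint to $E_{ab}$, so otherwise every $M_\mu$ would be stable under $\mathfrak{gl}_4$.

The coefficient of $K$ at $\lambda_0$ has degree at most $2=\deg f_{\lambda_0}$. It is therefore a nonzero constant times $f_{\lambda_0}$. Consequently a power of $K$ has leading coefficient $f_\lambda$, up to a constant. By Lemma 5.1, $\lambda$ is reached.

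*Cases V and VI.* These are built from chains. A *chain* consists of coordinates $t_1,\dots,t_l$, which are integers of equal parity on $\Gamma^\vee$, together with the pseudoroots $\frac12(\pm t_i\pm t_{i+1})$. The roots are $\pm t_2$ and $\pm t_3$, as far as they exist. If $l\ge3$, the first link has $k=\frac12$. The cases are:

- $Sp_{2p}\times GL_2$ and $Spin_9\times\mathbb C^*$. There is one chain, of length $3$, and in addition $\pm t_3\in\Phi$.
- $Sp_{2p}\times(\mathbb C^*)^2$ on $\mathbb C^{2p}\oplus\mathbb C^{2p}$. There is one chain, of length $4$. Its last link also has $k=\frac12$.
- Two modules linked by $SL_2$, or $Spin_8\times(\mathbb C^*)^2$ on two half-spin modules. There are two chains, with last coordinates $a$ and $a'$, and one more coordinate $c\equiv a+a'\pmod 2$, which is a root. The forms $\frac12(\pm a\pm a'\pm c)$ are pseudoroots. A factor $GL_1$, $GL_p$ or $Sp_{2p}$ gives a chain of length $1$, $2$ or $3$, and the three-term pseudoroots have $k=\frac12$. For $Spin_8$ both chains have length $2$.

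All sign changes of coordinates preserve the data in the remark of section 5. So we may assume that all coordinates of $\lambda$ are nonnegative.

With one chain, every vector $(\pm1,\dots,\pm1)$ is a step. With two chains there are three blocks, namely the two chains and $c$. Then every vector with entries $\pm1$ on two blocks and $0$ on the third is a step. For a chain of length $2$ or $3$, the vector $(2,0,\dots)$ is a step as well; call it *central*.

In a noncentral step we take the sign $+$ wherever $\lambda$ is positive, and leave the other signs free. A link then contributes to (5.1) only if both of its coordinates vanish on $\lambda$. Up to a constant, the contribution is
$$(\pm t_i\pm t_{i+1}-1)^2-(2k-1)^2.\tag{6.1}$$
Its divided difference in one of the two variables is a nonzero multiple of $\pm t-1$, where $t$ is the other variable. So a run of two zeros yields the unit ideal.

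In a run of three zeros, one outer link has $k=\frac12$. Take the divided difference at the opposite end of the run. Then choose the signs of the other two variables so that their real parts at $z$ are nonpositive. The result is nonzero at $z$.

Different runs involve different variables. Hence the contributions of the links always generate the unit ideal.

With one chain, take $\phi=\max|t_i|$. Only the pseudoroot $t_3$ remains to be considered, when $t_3(\lambda)=0$. If $t_2(\lambda)=0$, use the central step. Otherwise $\varepsilon=(t_3-k)(t_3+k-1)$, whose divided difference is a nonzero constant.

With two chains, let $m$ and $m'$ be the maxima of $|t_i|$ on them, and take $\phi=\max(m+m',|c|)$. All conditions below refer to $\lambda$.

- If $a,a'>0$ and $c\le\min(a,a')$, step along both chains.
- In any other case with $(a,a',c)\ne0$, assume $a\ge a'$, and also $m\ge m'$ if $a=a'=0$. Step along the first chain and $c$.

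In both situations the three-term pseudoroots contribute nothing.

Finally, let $a=a'=c=0$. If some chain has $t_2>0$, then it has length $3$. Step along it and $c$, and apply (b). Otherwise a central step has $\varepsilon=1$. ∎

## 7. Verma flags

In this section and the next we assume (H). Let $\mathfrak l$ be the centralizer of $V$ in $\mathfrak g$, and let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be any parabolic subalgebra with this Levi factor. For a finite dimensional $G$-module $E$ put $\mathcal D_E=\operatorname{Hom}_G(E,\mathcal D)$.

We use the following results of [Kn1], [Kn2] and [Kn3].

- We have $\dim X=\dim V+\dim\mathfrak u$.
- The algebra $\mathbb C[T^*X]$ is flat over $\mathbb C[T^*X]^G=\operatorname{gr}\mathcal P^W$.
- The space $\mathcal D_E$ is a free right $\mathcal P^W$-module of rank $\sum_{\xi\in\Gamma^\vee}\dim E_\xi^{[\mathfrak l,\mathfrak l]}$.

Tensor products of $\mathcal D$ or $\mathcal D_E$ with $\mathcal P$-algebras are taken over $\mathcal P^W$. Let $\mathcal K$ be the quotient field of $\mathcal P$.

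Elements of $\mathcal D_E$ move $M_\lambda$ only by weights of $E$. Hence each $Q\in\mathcal D_E\otimes\mathcal K$ has a finite decomposition into *components*,
$$Q=\sum_{\xi\in\Gamma^\vee}Q_\xi,\qquad hQ_\xi=Q_\xi\,h(z-\xi)\quad(h\in\mathcal P^W).$$
For $P\in\mathcal D_{E^*}$, the contraction $PQ_\xi\in\mathcal K$ is the coefficient $c_\xi$ of the operator (1.2) defined by $P$ and $Q$.

Let $\mathcal D_E^{<m}\subseteq\mathcal D_E$ consist of the elements whose components all satisfy $|\xi|<m$. Let $E(\mu)$ be the simple module with extremal weight $-\mu$, and let $e_\mu$ be a vector of that weight.

Choose a $\mathbb Q$-linear retraction $\mathbb C\to\mathbb Q$, and write $\nu\mapsto\nu^\flat$ for the induced map $V\to V_{\mathbb Q}$. It serves as a flexible substitute for the real part.

A *chamber* is a component of the complement in $V_{\mathbb R}$ of the hyperplanes defined by $\Delta$, by $\Phi$ and by the roots of $\mathfrak g$ outside $\mathfrak l$. A chamber $C$ determines a parabolic $\mathfrak q$. We call $\nu$ *deep* in $C$ if $\nu^\flat\in C$ is farther from the walls than a suitable bound depending only on $X$.

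Let $\nu^\flat\in\overline C$, and let $A$ be the completion of $\mathcal P$ at $\nu$. Let $\mathsf V(\xi)$ be the module over $A$ induced from the character $z-\xi-\rho_{\mathfrak u}$ of $\mathfrak q$.

The module $\mathsf V(0)$ is projective in the parabolic category $\mathcal O$ over $A$, because its block contains no higher weight. Indeed, a higher highest weight would differ from its own by a nonzero $\mathfrak l$-dominant sum $\gamma$ of positive roots. The Casimir operator would give $2(\nu^\flat,\gamma)+2(\rho_{\mathfrak l},\gamma)+|\gamma|^2=0$, which is impossible.

**Definition:** A *model* at $(\nu,C)$ is a left $\mathcal D$-module $\mathcal I$ with a commuting $A$-action, together with a homomorphism $\mathsf V(0)\to\mathcal I$, $1\mapsto v$, where $hv=h(z)v$ for $h\in\mathcal P^W$. It is subject to two conditions.

- **(M1)** As a $\mathfrak g$-module over $A$, $\mathcal I$ is the direct sum of its blocks, and each block has a finite Verma flag. Altogether the subquotients are the $\mathsf V(\xi)$, $\xi\in\Gamma^\vee$, each occurring once.
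- **(M2)** For every $E$, the map $\mathcal D_E\otimes A\to\operatorname{Hom}_{\mathfrak g,A}(E\otimes\mathsf V(0),\mathcal I)$ is bijective.

Comparison of central characters shows that, over the quotient field of $A$, the component $Q_\xi$ maps to the summand $\mathsf V(\xi)$.

**7.1. Lemma.** *Suppose that a model at $(\nu,C)$ exists.*

*a) The $A$-module $(\mathcal D_E/\mathcal D_E^{<m})\otimes A$ is free.*

*b) Let $\mu\in\overline C$. The $\mu$-components of the elements of $\mathcal D_{E(\mu)}\otimes A$ form a cyclic $A$-module. The component $Q_\mu$ generates it if and only if $Q(e_\mu)v$ generates its weight space in $\mathcal I/\mathfrak u^-\mathcal I$.*

*Proof:* a) The number $|\xi|^2-2(\nu^\flat,\xi)$ is constant on each block. If $\operatorname{Ext}^1(\mathsf V(\xi),\mathsf V(\xi'))\ne0$, then $\xi-\xi'$ is a nonzero sum of positive roots. It follows that $|\xi'|\le|\xi|$, with strict inequality if $\nu^\flat\in C$.

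So we may order the flag by increasing $|\xi|$. Let $\mathcal I^{<m}$ be the submodule made up of the $\mathsf V(\xi)$ with $|\xi|<m$. By projectivity, the module in question is $\operatorname{Hom}(E\otimes\mathsf V(0),\mathcal I/\mathcal I^{<m})$, which is free.

b) The vector $e_\mu$ is a lowest weight vector, so $\mathsf V(\mu)$ is a quotient of $E(\mu)\otimes\mathsf V(0)$. By projectivity, this quotient map lifts to a map into $\mathcal I$. Hence $Q\mapsto Q(e_\mu)v$ maps onto the weight space in question, which is free of rank one. This map depends only on $Q_\mu$, and the $\mu$-components form a module of rank one. ∎

**7.2. Theorem.** *If $\nu$ is deep in $C$, then a model at $(\nu,C)$ exists.*

*Proof:* Choose a Borel subalgebra of $\mathfrak g$ inside $\mathfrak q$, with nilradical $\mathfrak n$. Let $\mathsf M$ be the Verma module over $A$ with highest weight $z-\rho_{\mathfrak u}$. Its reduction is dominant and regular. Put $U_A=U(\mathfrak g)\otimes_{Z(\mathfrak g)}A$.

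We use the Bernstein–Gelfand theorem [BG] in its deformed form [So]. It says that $N\mapsto N\otimes_{U_A}\mathsf M$ is exact on Harish-Chandra bimodules, that the $E\otimes\mathsf M$ are projective generators, and that
$$\operatorname{Hom}_G(E,N)=\operatorname{Hom}(E\otimes\mathsf M,\,N\otimes_{U_A}\mathsf M).\tag{7.1}$$
Take $N=\mathcal D\otimes A$ and $\mathcal I=N\otimes_{U_A}\mathsf M$. Then $\mathcal I$ is flat over $A$. By (7.1), its blocks are finitely generated.

*The generic fiber.* Over the quotient field, a module induced from $z-\rho_{\mathfrak u}$ is simple with dominant highest weight. This holds for every parabolic with Levi factor $\mathfrak l$. Its annihilator is therefore the unique maximal ideal with that central character.

Every $M_\lambda$ is a quotient of a specialization of such a module. So the maximal ideal annihilates the generic fiber of $N$. The quotient of the generic fiber of $\mathsf M$ by this ideal is simple [BG]. Since $\mathcal I$ is torsion free, the map $\mathsf M\to\mathcal I$ factors through $\mathsf V(0)$. This gives (M2).

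It follows that the generic fiber of $\mathcal I$ is a direct sum of generalized Verma modules. Comparison of central characters shows that only the $\mathsf V(\xi)$ occur. Each of them does occur, as one sees by composing the operators $S_\mu$. The rank of $\mathcal D_E$ shows that each occurs once.

*The special fiber.* We denote reduction modulo the maximal ideal of $A$ by a bar. Then $\operatorname{gr}\overline N$ is the coordinate ring of the zero fiber of $T^*X\to T^*X/\!/G$. This fiber is a complete intersection of dimension $\dim X+\dim\mathfrak u$.

On this fiber the moment map takes nilpotent values. So the common zeros of the symbols of $\mathfrak n^-$ lie in the conormal bundles to the orbits of the opposite Borel subgroup. These orbits are finite in number. Hence the zero set has codimension at least $\dim\mathfrak u$.

Put $n_0=\dim\mathfrak n-\dim\mathfrak u$. By depth sensitivity, the Koszul homology of these symbols vanishes in degrees above $n_0$. Therefore
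$$H_i(\mathfrak n^-,\overline N)=0\quad\text{for }i>n_0,\tag{7.2}$$
where $\mathfrak n^-$ acts by left multiplication.

We transfer this to $\overline{\mathcal I}$. The functors $\operatorname{Tor}_i^{\overline U}(-,\overline{\mathsf M})$, $i>0$, vanish on Harish-Chandra bimodules. They also vanish on right modules $Y$ on which $\mathfrak n^-$ acts locally nilpotently. Indeed, by regularity they are the summands of $H_i(\mathfrak n,Y)$ belonging to the highest weight of $\overline{\mathsf M}$. By dominance, that weight does not occur in $Y\otimes\wedge^i\mathfrak n$.

The terms of the standard complex computing (7.2) are modules of the first kind. Its homology groups are of the second kind, because on them the right action of $\mathfrak n^-$ agrees up to sign with the adjoint action. Tensoring with $\overline{\mathsf M}$ therefore commutes with homology. So (7.2) also holds for $\overline{\mathcal I}$.

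Let $j$ be maximal with $H_j(\mathfrak u^-,\overline{\mathcal I})\ne0$. This space is a sum of finite dimensional $\mathfrak l$-modules, so its top homology with respect to $\mathfrak n^-\cap\mathfrak l$ is nonzero. The Hochschild–Serre spectral sequence gives $H_{n_0+j}(\mathfrak n^-,\overline{\mathcal I})\ne0$. Thus $j=0$.

Each block of $\overline{\mathcal I}$ is therefore free over $U(\mathfrak u^-)$. By flatness and Nakayama's lemma, each block of $\mathcal I$ is free over $U(\mathfrak u^-)\otimes_{\mathbb C}A$. So it has a Verma flag, whose subquotients are determined by the generic fiber. ∎

## 8. The homogeneous case

Consider the $\mathcal P$-span of all $PQ_\mu$ with $P\in\mathcal D_{E(-\mu)}$ and $Q\in\mathcal D_{E(\mu)}$. By Lemma 3.1 it equals $\mathfrak a_\mu f_\mu$ for an ideal $\mathfrak a_\mu\subseteq\mathcal P$. We record two properties of these ideals.

First, let $d$ be the polynomial with $d(\rho+\lambda)=\dim M_\lambda$. Taking traces gives
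$$d(z)\,(PQ_\mu)(z)=d(z-\mu)\,(QP_{-\mu})(z-\mu).$$
Applied to $S_\mu$, this shows that $d(z)f_\mu(z)/\big(d(z-\mu)f_{-\mu}(z-\mu)\big)$ is constant for $\mu\in\Lambda_+$. By (3.1) this ratio is, up to sign, a cocycle in $\mu$. So it is constant for all $\mu$, and
$$\mathfrak a_\mu=T_\mu(\mathfrak a_{-\mu}).\tag{8.1}$$

Second, $PQ_\mu$ depends on $P$ only through the component $({}^tP)_{-\mu}$. Suppose that $\mu\in\overline C$ and that models exist at $(\nu,C)$ and $(-\nu,-C)$. Then $\mathfrak a_\mu A$ is principal. It is generated by $PQ_\mu/f_\mu$ whenever $Q$ and ${}^tP$ give generators in Lemma 7.1b.

**8.1. Lemma.** *If $\nu$ is deep in $C$ and $\mu\in\overline C$, then $\mathfrak a_\mu A=A$.*

*Proof:* We first allow other $G$-types. Let $E$ be arbitrary, and let $Q\in\mathcal D_E\otimes\mathcal P$ have only the component $\mu$ and strictly shorter ones. We claim that $PQ_\mu\in\mathfrak a_\mu Af_\mu$ for all $P\in\mathcal D_{E^*}$.

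By the proof of Lemma 7.1a, the $\mathsf V(\xi)$ with $|\xi|=|\mu|$ form a direct sum at the bottom of the flag of $\mathcal I/\mathcal I^{<|\mu|}$. So $Q_\mu$ maps $E\otimes\mathsf M$ into $\mathsf V(\mu)$. A generator $Q'_\mu$ from Lemma 7.1b maps $E(\mu)\otimes\mathsf M$ onto $\mathsf V(\mu)$.

By projectivity and (7.1) we get, in bases, $Q_{\mu,i}=\sum_jQ'_{\mu,j}u_{ji}$ with an equivariant matrix $u$ over $U_A$. The invariants $\sum P_iQ'_{\mu,j}u_{ji}$ and $\sum u_{ji}P_iQ'_{\mu,j}$ differ by commutators with $\mathfrak g$. Hence they are equal, which proves the claim.

Since $\mathfrak a_\mu A$ is principal, it now suffices to do the following. For each irreducible hypersurface $Z$ through $\nu$, we must find such a pair for which $PQ_\mu/f_\mu$ is a unit along $Z$.

Write $\mu=\mu_1+\mu_2$ with one summand in $\Lambda_+$ and the other in $-\Lambda_+$. Suppose that $Z=\{\gamma=n\}$ with $\gamma\in\Delta\cup\Phi$ and $n\ge0$ rational. Then $n$ is large, and we arrange that $\gamma(\mu_1)\le0$. This is possible since $\gamma$ has constant sign on $\Lambda_+$. For all other $Z$ the choice is arbitrary. By (3.1), the function $f_{\mu_1}(z)f_{\mu_2}(z-\mu_1)/f_\mu(z)$ is a unit along $Z$.

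Let $(P^i,Q^i)$ define $S_{\mu_i}$. The components of $Q^i$ lie in $\Pi(\mu_i)$. By (3.2), $\mu_1$ has no partner in $\Pi(\mu_1)$, so $Q^1_{\mu_1}$ is regular along $Z$.

From $Q^2Q^1_{\mu_1}$ cut off all components except $\mu$ and its partner, and clear denominators prime to $Z$. A partner can be present only if $\gamma$ is a root and $0<n<\gamma(\mu)$. In that case it is shorter than $\mu$. The resulting $Q$ and $P=P^1P^2$ are as required. ∎

**8.2. Proposition.** *Let $\nu^\flat\in\overline C$. Then a model at $(\nu,C)$ exists, and $\mathfrak a_\mu A=A$ for all $\mu\in\overline C\cap\Gamma^\vee$.*

*Proof:* Choose $\theta\in C\cap\Gamma^\vee$ such that $\nu'=\nu+\theta$ is deep. Let $A'$ be the completion at $\nu'$, identified with $A$ through $z'=z+\theta$. Let $(\mathcal I,v')$ be a model at $\nu'$. In our present indexing, $v'$ generates a quotient of $\mathsf V(-\theta)$.

By Lemma 8.1 and (8.1), there are $P\in\mathcal D_{E(\theta)}$ and $Q\in\mathcal D_{E(-\theta)}$ such that $PQ_{-\theta}/f_{-\theta}$ is a unit at $\nu$. Let $\delta$ be the product of the positive roots vanishing at $\nu$. Since $\nu^\flat\in\overline C$ and all $k_\omega>0$, the function $\delta f_{-\theta}$ is a unit at $\nu$.

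By (3.2), the $\mu$-component of an element of $\mathcal D_{E(\mu)}$ has at most simple poles. They lie along hyperplanes $\alpha=n$ with $0\le n<\alpha(\mu)$. Consequently
$$a:=P_\theta\in\mathcal D_{E(\theta)}\otimes A',\qquad b:=\delta\,Q_{-\theta}\in\mathcal D_{E(-\theta)}\otimes A.$$
The contraction $ab=Pb$ is a unit of $A$.

The map $a:E(\theta)\otimes\mathsf V(-\theta)\to\mathcal I$ factors through the quotient $\mathsf V(0)$, because it does so generically. This defines a vector $v\in\mathcal I$, and maps
$$\mathcal D_E\otimes A\longrightarrow\operatorname{Hom}(E\otimes\mathsf V(0),\mathcal I)\longrightarrow\mathcal D_{E\otimes E(\theta)}\otimes A'.$$
Their composite is right multiplication by $a$. It has a left inverse, given by contraction with $b$. So the first map is a split injection between torsion free modules of equal rank. It is therefore bijective, and $(\mathcal I,v)$ is a model at $\nu$.

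For the second assertion, change notation. Let $(P,Q)$ be a generating pair for $\mu$ at $\nu$, and let $(P',Q')$ be one for $\theta$ at $\nu'$. Modulo $\mathfrak u^-\mathcal I$, the vector $Q'(e_\theta)v'$ is a unit multiple of $v$. The operator $Q(e_\mu)$ commutes with $\mathfrak u^-$. By Lemma 7.1b, the Cartan component of $QQ'$ gives a generator for $\mu+\theta$ at $\nu'$. By transposition the same holds for $P'P$.

The weight $-\mu-\theta$ occurs only once in $E(\mu)\otimes E(\theta)$, namely in the Cartan component. So $\mathfrak a_{\mu+\theta}f_{\mu+\theta}$ is generated at $\nu'$ by $(P'Q'_\theta)(z')\cdot(PQ_\mu)(z)$. Moreover $f_{\mu+\theta}(z')=f_\theta(z')f_\mu(z)$, since $\mu,\theta\in\overline C$. Now Lemma 8.1, applied to $\mu+\theta$, shows that $PQ_\mu/f_\mu$ is a unit at $\nu$. ∎

**8.3. Theorem.** *In case (H), $\mathcal E=\mathcal C$.*

*Proof:* Fix $\mu\in\Gamma^\vee$ and put $F=\mathcal D_{E(\mu)}/\mathcal D_{E(\mu)}^{<|\mu|}$. By Proposition 8.2 and Lemma 7.1a, $F$ is projective over $\mathcal P^W$. All of its components have length $|\mu|$.

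For $p\in\mathcal P^{W_\mu}$ define an operator $\tilde p$ on $F\otimes\mathcal K$. It multiplies the component $w\mu$ by $w(p)$ and annihilates all other components.

By (3.2), partners of equal length have the form $\xi$, $s_\alpha\xi$, along the hyperplane $\alpha=0$. There the two multipliers agree. So cutting off shows that $\tilde p$ preserves $F\otimes\mathcal P$ in codimension one. By projectivity it does so everywhere. Being $W$-equivariant, it preserves $F$.

Thus $\tilde1F$ is a $\mathcal P^{W_\mu}$-module of rank one which is projective over $\mathcal P^W$. It is Cohen–Macaulay over a polynomial ring, hence free of rank one.

Let $Q$ lift a generator, and choose ${}^tP$ in the same way for $-\mu$. Then $\mathfrak a_\mu$ is generated by the single polynomial $PQ_\mu/f_\mu$. We claim that this polynomial is a nonzero constant.

Let $Z$ be any irreducible hypersurface. By Proposition 8.2 and (8.1), it suffices to find a point $\nu\in Z$ and a retraction with one of two properties: either $\nu^\flat$ and $\mu$ lie in a common closed chamber, or $\nu^\flat-\mu$ and $-\mu$ do.

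- Suppose that $Z$ is not a rational hyperplane. Then $1$ and the coordinates of a very general $\nu\in Z$ are linearly independent over $\mathbb Q$. So we can arrange that $\nu^\flat=0$.
- Suppose that $Z$ is a rational hyperplane which meets $\mathbb Q\mu$. Take $\nu=t\mu\in Z$. The first property holds if $t\ge0$, and the second if $t<0$.
- Suppose that $Z$ is a rational hyperplane parallel to $\mu$. Take $\nu=\nu_0+t\mu$ with $\nu_0\in Z$ rational and $t\gg0$.

This proves the claim. Now $P$ and a lift of $\tilde pQ$ define an element of $\mathcal E$ with $c_\mu=pf_\mu$, up to a nonzero constant. Its shifts outside $W\mu$ are shorter than $\mu$. By Lemma 3.1 and induction on the length of the shifts, $\mathcal C\subseteq\mathcal E$. ∎

Together with Theorems 4.2 and 6.1, this proves Theorems A and B.

**Remark:** Let $X=G/H$ be any affine spherical homogeneous space. Passing to a cover, assume that $\mathbb C[G]$ is factorial. Let $H'$ be the commutator subgroup of $H^0$. Then $\hat X=G/H'$ is factorial, and it is spherical under $G\times H^0/H'$.

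One obtains $X$ from $\hat X$ by dividing first by a torus and then by a finite group, both acting freely by equivariant automorphisms. At each stage every differential operator on the quotient lifts to an invariant one. So $\mathcal E(X)$ consists of those elements of $\mathcal E(\hat X)$ whose shifts lie in the weight lattice of $X$, restricted to the affine subspace belonging to $X$. Theorem 8.3 therefore determines $\mathcal E(X)$ whenever no root of $\hat X$ is twice a pseudoroot.

## 9. Example: the rank one case

Let $G=GL_n$ and $X=\mathbb C^n$. Then $W=1$, $\Phi=\{\pm z\}$ and $k=n/2$. Condition (C1) says that the coefficients are polynomials. Condition (C2) says that $c_{\pm m}$ is divisible by $[\pm z-k\downarrow m]$. The algebra is generated by $z$ and
$$L=(z-k)T_1,\qquad L^-=-(z+k)T_{-1}.$$
Since $LL^-=-(z-k)(z+k-1)$, it is the quotient of $U(\mathfrak{sl}_2)$ by a maximal ideal of its center. This is the quantized Coulomb branch of $G^\vee=\mathbb C^*$ with weights $\pm1$.

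Now let $X=SO_{n+1}/SO_n$ with $n\ge3$. Then $\Delta=\Phi=\{\pm z\}$ and $k=(n-1)/2$. The operator of Proposition 3.2 is
$$S_1=\frac{z-k}{z}\,T_1+\frac{z+k}{z}\,T_{-1}:\ h\longmapsto2\sum x_i\,h\,x_i.$$
It encodes the three-term recurrence of the Gegenbauer polynomials. Here $G^\vee=PGL_2$, and $N$ is the adjoint representation.

For even $n$, this example explains the coset in (C2). The shift by $2k$ carries $\rho$ to its conjugate $-\rho$, and only the coset condition forces the coefficient of this shift to vanish at $\rho$.
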